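\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\Fz}{\mathfrak{z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[K-types and restriction of characters]{The Multiplicity Formula of K-types by Restriction of Characters}
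\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan's multiplicity formula expresses the K-types of a representation of a real reductive group through the regular germs of its Harish-Chandra character. We give a short proof that uses no trace formula. We restrict the character to $K$ as a distribution, and compute the restriction by descent and homogeneity. The only K-types that must be known in advance are those of one principal series of each split adjoint group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be the group of real points of a connected reductive group over $\BR$, and let $K$ be a maximal compact subgroup. For a Casselman--Wallach representation $\pi$ of $G$ of finite length and an irreducible representation $\tau$ of $K$, with characters $\theta_\pi$ and $\theta_\tau$, put
$$m(\pi,\tau)=\dim\Hom_K(\pi,\tau).$$
These numbers are the Fourier coefficients of a distribution $\Theta_{K,\pi}$ on $K$, the K-character. It coincides with the function $\theta_\pi$ at the points of $K$ that are regular in $G$ (see \cite[\S8.2]{Wal}), but it usually has further terms on the singular set. A formula accounting for all of them was conjectured by Wan in \cite{Wan19}, and checked there for $\mathrm{GL}_n(\BR)$ and for complex groups. The general case is the main theorem of \cite{Wan21}. It is deduced there from a local trace formula, in the manner of Waldspurger \cite{W10} and Beuzart-Plessis \cite{B15}, and we know of no other proof. In this paper we give a direct proof, which is local on $K$.

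\subsection{Main results}
For $t\in K$, let $G_t$ be the group of real points of the Zariski neutral component of the centralizer of $t$. Put
$$D^G(t)=|\det(1-\Ad t)_{\Fg/\Fg_t}|,\quad D^K(t)=|\det(1-\Ad t)_{\Fk/\Fk_t}|,\quad \Delta=D^G(D^K)^{-2}.$$
Let $\CS$ be the set of conjugacy classes $t$ of $K$ such that $G_t$ is split modulo its center. For $t\in\CS$, let $c(t)$ be the number of connected components of $B_t\cap K$, where $B_t$ is a Borel subgroup of $G_t$. Let $c_{\theta_\pi}(t)$ be the average of the regular nilpotent germs of $\theta_\pi$ at $t$; it is given by \eqref{germ} below.

The measure on $\CS$ is as follows. Let $S_t=(K\cap Z_{G_t})^\circ$, a compact torus, with its Haar measure of volume $1$. The classes of the elements $tu$ with $u\in S_t$ and $G_{tu}=G_t$ form the \emph{family} of $t$. Finitely many families partition $\CS$. Each carries the measure for which the map sending $u$ to the class of $tu$ is locally measure preserving almost everywhere. For a smooth class function $f$ on $K$, set
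$$m_{geom,s}(\theta_\pi,f)=\int_{\CS}\frac{D^G(t)^{1/2}c_{\theta_\pi}(t)}{c(t)\,|Z_K(t):K\cap G_t|}\,\Delta(t)^{s-1/2}f(t)\,dt .$$

\begin{thm}[Wan]\label{main}
This integral converges absolutely for $0<s<1/2$, and it has a limit $m_{geom}(\theta_\pi,f)$ as $s\to0^+$. For all $\pi$ and $\tau$,
$$m(\pi,\tau)=m_{geom}(\theta_\pi,\bar\theta_\tau).$$
\end{thm}

\begin{cor}[Wan]\label{maincor}
We have $\Theta_{K,\pi}(f)=m_{geom}(\theta_\pi,f)$ for every smooth class function $f$ on $K$.
\end{cor}

\subsection{Organization of the paper and remarks on the proofs}
Section 2 recalls the facts about invariant eigendistributions that we need. In Section 3 we rewrite $m_{geom}$ as a sum over Cartan subgroups. The regularization then becomes the principal value of one explicit rational function, which exists because that function is odd under a reflection. In Section 4 we note that $m(\pi,\tau)$ is a Fourier coefficient of the restriction $\theta_\pi|_K$. So the difference $E$ of the two sides makes sense for any invariant eigendistribution, on the group or on the Lie algebra, and it is compatible with descent. In Section 5 we show that $E=0$ on the Lie algebra. By induction $E$ is supported at the origin. A dilation shows that it vanishes unless the algebra is split, and then a single principal series settles the matter. Section 6 concludes.

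The proof needs no strongly cuspidal functions, truncation, weighted orbital integrals, Plancherel formula or Langlands classification. Besides standard structure theory and distribution theory, it uses Harish-Chandra's local results on eigendistributions, the character of a principal series, and formula \eqref{germ}, which serves only to translate the statement. No result of \cite{Wan21} is assumed. We do not reprove the trace formula of that paper.

Several ideas are borrowed. The K-character is viewed as a restriction of distributions by Duflo, Heckman and Vergne \cite{DHV}, and dilations of characters are studied by Barbasch and Vogan \cite{BV}. Isolating a regular germ by descent and homogeneity is the method of \cite{W10}, \cite[\S11]{B15} and \cite[\S6]{Wan21}, where it is applied to the trace formula. Conjugation by the adjoint group, followed by comparison with a character induced from a Borel subgroup, is used in \cite[\S3.3]{Wan21} to show that the limit in $s$ exists. Dyadic summation gives the absolute convergence in \cite[Appendix A]{Wan21}, where it is credited to Beuzart-Plessis. What we add is the cancellation in Lemma \ref{pv}, and the observation that these local arguments apply directly to $\theta_\pi|_K$ and then prove the whole theorem.

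\section{Preliminary}

\subsection{Notation and measure}
Let $\sigma$ be the Cartan involution with $K=G^\sigma$, and write $\Fg=\Fk\oplus\Fp$. Fix a symmetric form on $\Fg$, invariant under $G$ and $\sigma$, negative definite on $\Fk$ and positive definite on $\Fp$. It gives Lebesgue measures on $\sigma$-stable subspaces, and Riemannian measures on closed subgroups of $K$ and their quotients. We use the same notation for any reductive Lie algebra with these data. On $\Fg$ we put $D^G(X)=|\det(\ad X)_{\Fg/\Fg_X}|$, and define $D^K$ and $\Delta$ accordingly. We often write $D$ for $D^G$. Throughout, $0<s<1/2$.

Our distributions on $K$ (resp.\ $\Fk$) are invariant under $K$ (resp.\ $\exp\ad\Fk$), so we test them only on invariant functions.

Let $\CC$ be the set of $\sigma$-stable Cartan subalgebras. Every Cartan subalgebra is conjugate to one of them. For $\Fh\in\CC$ write
$$\Ft=\Fh\cap\Fk,\quad \Fa=\Fh\cap\Fp,\quad H=Z_G(\Fh),\quad T=H\cap K,\quad W(G,H)=N_K(\Fh)/T .$$
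The set $\CC$ is a finite union of orbits $K/N_K(\Fh)$, and so it carries a measure $d\Fh$. This measure depends only on the Lie algebra, since it comes from the inner product on the tangent space $\Fk/\Ft$.

A root of $\Fh$ is real if it vanishes on $\Ft$, and imaginary if it vanishes on $\Fa$. Imaginary roots are compact or noncompact. Let $T'\subset T$ (resp.\ $\Ft'\subset\Ft$) be the set of points at which no root, other than a real one, is trivial. Its complement has measure zero. Choose positive roots and define a real rational function on $\Ft$ by
$$q=q_\Fh=\prod_{\alpha>0\text{ compact}}i\alpha\ \Big/\prod_{\alpha>0\text{ noncompact}}i\alpha .$$
We also view $q$ as a function on $\Fh$. Let $\ell$ be the number of positive roots of $\Fg$, and put $\nu=\dim\Fk-\ell$.

\begin{lem}\label{count}
Let $\Fh\in\CC$.
\begin{enumerate}
\item We have $\Delta=q^{-2}$ on $\Ft'$. If $\Fh$ is split, then $\Delta=1$ on $T$.
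\item We have $\deg q+\dim\Ft=\nu$.
\item We have $\nu\geq0$, with equality if and only if $\Fg$ is split.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Fm=Z_\Fg(\Fa)$; its roots are the imaginary roots. For generic $A\in\Fa$, the map $\ad A$ is a $T$-equivariant isomorphism $\Fk/(\Fk\cap\Fm)\to\Fp/(\Fp\cap\Fm)$. These two spaces therefore cancel in $\Delta$, which gives (1). They also cancel in $\dim\Fk-\dim\Fp$, which thus equals $\dim\Ft-\dim\Fa+2\deg q$. Since $2\nu=\dim\Fh+\dim\Fk-\dim\Fp$, we get (2). For (3), apply (2) to a maximally split $\Fh$, which has no noncompact imaginary root.
\end{proof}

\subsection{Eigendistributions}
Let $\omega=\omega_r\subset\Fg$ be the set of $X$ such that the central component of $X$ has norm less than $r$ and all eigenvalues of $\ad X$ have modulus less than $r$. This invariant open set meets each $\Fh\in\CC$ in a bounded convex set.

By an \emph{eigendistribution} on $G$ we mean an invariant distribution killed by an ideal of finite codimension in the center of the enveloping algebra. The character $\theta_\pi$ is one. An eigendistribution on $\omega$ is a distribution invariant under $\Int\Fg$ and killed by an ideal of finite codimension in the algebra of invariant differential operators with constant coefficients. We use three classical results of Harish-Chandra \cite{HC1,HC2}; see also \cite{V} and, for the third, \cite[\S\S3.2--3.3]{B15}.

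\begin{itemize}
\item[(A)] An eigendistribution is a locally integrable function, analytic on the regular set. The function $D^{-1/2}$ is locally integrable.
\item[(B)] Let $\theta$ be an eigendistribution on $\omega$ and let $\Fh\in\CC$. On each connected component of the complement in $\omega\cap\Fh$ of the real root hyperplanes, $\theta\prod_{\alpha>0}\alpha$ agrees at regular points with an exponential polynomial.
\item[(C)] Let $\theta$ be an eigendistribution on $G$ and let $x\in K$. For $Y\in\Fg_x$ put
$$j_G(Y)=\big|\det(1-\Ad(xe^Y))_{\Fg/\Fg_x}\big|\cdot\Big|\det\Big(\frac{1-e^{-\ad Y}}{\ad Y}\Big)_{\Fg_x}\Big| .$$
For small $r$, the map $(g,Y)\mapsto gxe^Yg^{-1}$ is a submersion on $G\times\omega_r(\Fg_x)$, and
$$\theta_x(Y)=j_G(Y)^{1/2}\theta(xe^Y)$$
is an eigendistribution on $\omega_r(\Fg_x)$. The same holds for $\theta$ on $\omega$ and $x\in\omega\cap\Fk$, with $x+Y$ in place of $xe^Y$ and with $j_G(Y)=|\det\ad(x+Y)_{\Fg/\Fg_x}|$.
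\end{itemize}

Let $\theta$ be an eigendistribution on $\omega$, and fix a chamber $\Fa^+\subset\Fa$ for the real roots. The roots that are neither real nor imaginary pair off with their complex conjugates. Hence on $\Ft+\Fa^+$ the product of the positive roots is a constant multiple of $\sgn(q)D^{1/2}$. By (B), there is an exponential polynomial $F_{\theta,\Fh}$ with
\begin{equation}\label{numerator}
D^{1/2}\theta=\sgn(q)\,F_{\theta,\Fh}\quad\text{at the regular points of }\omega\cap(\Ft+\Fa^+).
\end{equation}
Reflections in real roots come from $\Int\Fg$, fix $\Ft$ pointwise, and permute the chambers transitively. It follows that $D^{1/2}\theta$ is bounded on $\omega$, and that for $Y\in\omega\cap\Ft'$ the limit
\begin{equation}\label{Phi}
\Phi_{\theta,\Fh}(Y):=\lim_{X\in\Fh_{reg},\,X\to Y}D(X)^{1/2}\theta(X)=\sgn(q(Y))\,F_{\theta,\Fh}(Y)
\end{equation}
exists. For an eigendistribution on $G$ and $t\in T'$, we define $\Phi_{\theta,\Fh}(t)$ as the analogous limit along $H_{reg}$. It exists by (C).

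Finally, let $t\in T'$. Then all roots of $\Fh$ in $\Fg_t$ are real, so $H$ lies in a Borel subgroup of $G_t$. In this situation \cite[Proposition 4.5.1]{B15} states that
\begin{equation}\label{germ}
D^G(t)^{1/2}c_{\theta_\pi}(t)=|W(G_t,H)|^{-1}\,\Phi_{\theta_\pi,\Fh}(t).
\end{equation}
This is all we need to know about germs.

\section{The geometric side}

\subsection{A reformulation}
For an eigendistribution $\theta$ on $G$, define
\begin{align}
J_s(\theta,f)&=\int_\CC\int_T\Phi_{\theta,\Fh}(t)\Delta(t)^{s-1/2}f(t)\,dt\,d\Fh\notag\\
&=\sum_{\Fh\in\CC/K}\frac{\vol(K)}{|W(G,H)|\vol(T)}\int_T\Phi_{\theta,\Fh}(t)\Delta(t)^{s-1/2}f(t)\,dt .\label{J}
\end{align}

\begin{prop}\label{rewrite}
We have $J_s(\theta_\pi,f)=\vol(K)\,m_{geom,s}(\theta_\pi,f)$. If one side converges absolutely, so does the other.
\end{prop}

\begin{proof}
Let $t\in K$. There is an $\Fh\in\CC$ with $t\in T'$ if and only if $G_t$ is split modulo its center. Such $\Fh$ are then the maximally split $\sigma$-stable Cartan subalgebras of $\Fg_t$, and they form one orbit under $K\cap G_t$. This has two consequences. First,
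$$\CS=\bigsqcup_{\Fh\in\CC/K}T'/W(G,H).$$
Second, the stabilizer $W_t$ of $t\in T'$ in $W(G,H)$ has order
$$|W_t|=|Z_K(t):K\cap G_t|\cdot|W(G_t,H)| .$$

For $t\in T'$ we have $S_t=T^\circ$, and real roots are constant on $tT^\circ$. So the family of $t$ is the image of $T'\cap tT^\circ$. The orbit of $t$ in $T'$ has $|W(G,H)|/|W_t|$ points, whence
$$\int_{T'/W(G,H)}\phi=\frac1{\vol(T^\circ)}\int_{T}\frac{|W_t|}{|W(G,H)|}\,\phi(t)\,dt .$$
Choose $B_t\supset H$. Since $\sigma$ sends real roots to their negatives, $B_t\cap\sigma(B_t)=H$. Thus $B_t\cap K=T$ and $c(t)=\vol(T)/\vol(T^\circ)$. Substituting these formulas and \eqref{germ} in the definition of $m_{geom,s}$ gives \eqref{J}.
\end{proof}

\begin{rmk}
In \cite[\S3.3]{Wan21} the families are indexed by closed abelian subgroups of $K$, and the resulting subsets of $\CS$ can overlap. We count each class $t$ once, in a family of dimension $\dim(K\cap Z_{G_t})$, as the dimension count made there requires. For example, the rotation of order two in $\mathrm{PGL}_2(\BR)$ belongs to the family of all nontrivial rotations and has no mass of its own.
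\end{rmk}

\subsection{A principal value}
We will use the Banach--Steinhaus theorem in the following form. A convergent sequence of distributions is uniformly bounded on bounded sets of test functions, and may be paired with a convergent sequence of test functions. Limits in $s$ can be taken along sequences.

\begin{lem}\label{pv}
For $\Fh\in\CC$, the function $\kappa_{\Fh,s}=\sgn(q)|q|^{1-2s}$ is locally integrable on $\Ft$. As $s\to0^+$, it converges to a distribution $\kappa_\Fh$, which is homogeneous of degree $\nu-\dim\Ft$.
\end{lem}

\begin{proof}
The homogeneity will follow from Lemma \ref{count}(2) once the limit exists. We argue by induction on $\dim\Fg$. The function $q$ involves only the roots of $\Fm=Z_\Fg(\Fa)$. Replacing $\Fg$ by $[\Fm,\Fm]$, we may assume that $\Fg$ is semisimple and nonzero, and that $\Fh=\Ft$. Near a point $Y\neq0$ of $\Ft$, the function $q$ is a smooth nonvanishing function times the corresponding function for $\Fg_Y$. By induction, local integrability and convergence hold on $\Ft\setminus\{0\}$.

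By Lemma \ref{count}, $\kappa_s=\kappa_{\Fh,s}$ is homogeneous of degree $e(s)-\dim\Ft$, where
$$e(s)=(1-2s)\nu+2s\dim\Ft>0 .$$
So it is integrable near $0$ as well.

Next, $q$ is odd under some reflection. Indeed, every root reflection changes the sign of the product of all positive roots. If there is a compact root, its reflection also changes the sign of the numerator of $q$, so it fixes the denominator. If there is none, any root reflection will do. Hence $\kappa_s$ annihilates radial test functions.

Given $\phi\in C_c^\infty(\Ft)$, choose a radial $\psi\in C_c^\infty(\Ft\setminus\{0\})$ such that $\sum_{n\geq0}\psi(2^nY)=1$ at the nonzero points of the support of $\phi$. As $\langle\kappa_s,\psi\rangle=0$, a change of variables gives
$$\langle\kappa_s,\phi\rangle=\sum_{n\geq0}2^{-ne(s)}\,2^{-n}\langle\kappa_s,\psi_n\rangle,\qquad \psi_n(Y)=2^n\psi(Y)\big(\phi(2^{-n}Y)-\phi(0)\big).$$
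The $\psi_n$ form a bounded subset of $C_c^\infty(\Ft\setminus\{0\})$. So each term has a limit as $s\to0^+$, and the $n$-th term is $O(2^{-n})$ uniformly. The sum therefore has a limit.
\end{proof}

For an eigendistribution $\theta$ on $\omega$ and an invariant $f\in C_c^\infty(\omega\cap\Fk)$, define $J_s(\theta,f)$ by the first line of \eqref{J}, with $\Ft$ in place of $T$. By \eqref{Phi} and Lemma \ref{count}(1), the integrand is $\kappa_{\Fh,s}F_{\theta,\Fh}f$. The integral over $\CC$ is a finite sum over orbits. So $J_s(\theta,f)$ converges absolutely, and $J_s(\theta,\cdot)$ tends to the distribution
\begin{equation}\label{JLie}
J(\theta,f)=\int_\CC\langle\kappa_\Fh,F_{\theta,\Fh}f\rangle\,d\Fh .
\end{equation}

\section{The restriction to $K$}

\subsection{The multiplicity as a Fourier coefficient}
Let $\Box$ be the Casimir operator on $G$. On $\Fg$, let $\Box=\Box_\Fp-\Box_\Fk$, where $\Box_\Fp$ and $\Box_\Fk$ are the Euclidean Laplacians. An eigendistribution $\theta$ is killed by a nonzero polynomial in $\Box$, so its wave front set lies in the null cone of our form \cite[Theorem 8.3.1]{Hor}. The conormal spaces of $K$ and of $\Fk$ are copies of $\Fp$, where the form is definite. Hence the restriction $\theta|_K$, or $\theta|_\Fk$, is defined \cite[Theorem 8.2.4]{Hor}.

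We use two standard properties of this operation \cite[\S8.2]{Hor}. It commutes with multiplication by smooth functions and with pull-back by submersions. Also, the distribution
$$u(X)=\int_K\theta(ke^X)f(k)\,dk,\quad\text{resp.}\quad u(X)=\int_\Fk\theta(Y+X)f(Y)\,dY,$$
is smooth for $X$ near $0$ in $\Fp$, and $u(0)$ is the value of the restriction on $f$.

\begin{lem}\label{fourier}
We have $\langle\theta_\pi|_K,\bar\theta_\tau\rangle=\vol(K)\,m(\pi,\tau)$.
\end{lem}

\begin{proof}
The operator $P=\int_K\bar\theta_\tau(k)\pi(k)\,dk$ is $\vol(K)/\dim\tau$ times the projection onto the $\tau$-isotypic subspace, so it has finite rank. For $f=\bar\theta_\tau$, the definition of $\theta_\pi$ in the coordinates $G=K\exp\Fp$ gives $u(X)=\tr(P\pi(e^X))$. Put $X=0$.
\end{proof}

\begin{lem}\label{estimate}
Let $n=\dim\Fp$ and $f\in C_c^\infty(\omega\cap\Fk)$. There are a compact set $\Gamma\subset\omega$ and a constant $C$ such that every eigendistribution $\theta$ on $\omega$ satisfies
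$$|\langle\theta|_\Fk,f\rangle|\leq C\sum_{j=0}^n\int_\Gamma|\Box^j\theta| .$$
\end{lem}

\begin{proof}
We may assume $n>0$. Consider $u$ on a small ball in $\Fp$, depending only on $f$. Since $\Box_\Fp=\Box+\Box_\Fk$,
$$\Box_\Fp^nu(X)=\sum_{j=0}^n\binom nj\int_\Fk(\Box^j\theta)(Y+X)\,(\Box_\Fk^{n-j}f)(Y)\,dY .$$
As $2n>\dim\Fp$, the operator $\Box_\Fp^n$ has a continuous fundamental solution that is smooth away from $0$. Cutting it off, we write the Dirac mass as $\Box_\Fp^n\phi_1+\phi_2$, with $\phi_1,\phi_2$ continuous and compactly supported in the ball. Thus $|u(0)|$ is bounded by a constant times the sum of the $L^1$-norms of $\Box_\Fp^nu$ and $u$ on the ball.
\end{proof}

\subsection{Descent}
For an eigendistribution $\theta$ on $\omega$, define a distribution on $\omega\cap\Fk$ by
$$E(\theta)=\theta|_\Fk-J(\theta,\cdot).$$
The next proposition shows that the same definition makes sense on the group.

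\begin{prop}\label{descent}
Let $\theta$ be an eigendistribution on $G$.
\begin{enumerate}
\item The integral $J_s(\theta,f)$ converges absolutely, and $J_s(\theta,\cdot)$ tends to a distribution $J(\theta,\cdot)$ as $s\to0^+$. Put $E(\theta)=\theta|_K-J(\theta,\cdot)$.
\item Let $x\in K$ and $L=Z_K(x)$. There are an invariant neighborhood $V$ of $x$ in $K$, a ball $U$ around $0$ in $\Fk_x$, and a smooth positive $L$-invariant function $\eta$ on $U$, such that for invariant $f\in C_c^\infty(V)$,
$$\langle E(\theta),f\rangle=\vol(K/L)\,\langle E(\theta_x),f_x\rangle,\qquad f_x(Y)=\eta(Y)^{-1/2}f(xe^Y).$$
\end{enumerate}
Statement \textup{(2)} also holds for $\theta$ on $\omega$ and $x\in\omega\cap\Fk$, with $x+Y$ in place of $xe^Y$, when $\Fg$ is semisimple and $G=\Int\Fg$.
\end{prop}

\begin{proof}
We write the proof for the group; the Lie algebra case is identical. Define $j_K$ as $j_G$ was defined in (C), with $\Fk$ in place of $\Fg$, and put $\eta=j_Gj_K^{-2}$. By the slice theorem, for small $U$ the map
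$$K\times^LU\to K,\qquad[k,Y]\mapsto kxe^Yk^{-1},$$
is a diffeomorphism onto an open set $V$. Its Jacobian is $j_K(Y)$.

The pull-back of $\theta$ by the submersion in (C) is $1\otimes j_G^{-1/2}\theta_x$. Restricting to $K\times U$, we see that the pull-back of $\theta|_K$ to $K\times U$ is $1\otimes j_G^{-1/2}\theta_x|_{\Fk_x}$. Since $j_Kj_G^{-1/2}=\eta^{-1/2}$, we get
\begin{equation}\label{d1}
\langle\theta|_K,f\rangle=\vol(K/L)\,\langle\theta_x|_{\Fk_x},f_x\rangle .
\end{equation}

For $U$ small and $Y\in U$, the centralizer of $xe^Y$ in $\Fg$ is $\Fg_x\cap\Fg_Y$. So $xe^Y\in T$ if and only if $\Fh\subset\Fg_x$ and $Y\in\Ft$. The space of pairs $(\Fh,t)$ with $t\in T\cap V$ is therefore
$$K\times^L\{(\Fh,Y):\ \Fh\in\CC(\Fg_x),\ Y\in\Ft\cap U\}.$$
This identification preserves measures, because both measures are locally the product measure on $K/T^\circ\times\Ft$. We have $D^G(xe^Y)=j_G(Y)D^{G_x}(Y)$, and similarly for $K$. Hence $\Phi_{\theta,\Fh}(xe^Y)=\Phi_{\theta_x,\Fh}(Y)$, and $\Delta(xe^Y)$ is $\eta(Y)$ times the function $\Delta(Y)$ of $\Fg_x$. It follows that
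\begin{equation}\label{d2}
J_s(\theta,f)=\vol(K/L)\,J_s(\theta_x,\eta^sf_x),
\end{equation}
with absolute convergence. As $s\to0^+$, the right side tends to $\vol(K/L)J(\theta_x,f_x)$. An invariant partition of unity now gives (1). Subtracting the limit of \eqref{d2} from \eqref{d1} gives (2).
\end{proof}

\section{The distribution on the Lie algebra}

\begin{thm}\label{Lie}
For every reductive $\Fg$ and every eigendistribution $\theta$ on $\omega$, we have $E(\theta)=0$.
\end{thm}

We prove this by induction on $\dim\Fg$. The case $\Fg=0$ is trivial.

\subsection{Reduction to the origin}
Suppose that the center $\Fz$ of $\Fg$ is nonzero. Then $\theta$ is killed by an ideal of finite codimension in the constant coefficient operators on $\Fz$. So it is a finite sum $\sum e_i\otimes\theta_i$, where the $e_i$ are linearly independent exponential polynomials on $\Fz$. By this independence, the $\theta_i$ are eigendistributions on $\omega\cap[\Fg,\Fg]$. The definitions give $E(e_i\otimes\theta_i)=e_i|_{\Fz\cap\Fk}\otimes E(\theta_i)$, which is zero by induction.

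From now on $\Fg$ is semisimple. For $x\neq0$ we have $\dim\Fg_x<\dim\Fg$. By Proposition \ref{descent} and induction, $E(\theta)$ is supported at $0$. In particular we are free to shrink $\omega$.

\subsection{Homogeneity}
Call $\theta$ \emph{small} if $F_{\theta,\Fh}(0)=0$ for all $\Fh\in\CC$. Let $\delta_0$ be the Dirac mass at $0\in\Fk$.

\begin{lem}\label{scaling}
The distribution $E(\theta)$ is a multiple of $\delta_0$. It vanishes if $\Fg$ is not split or if $\theta$ is small.
\end{lem}

\begin{proof}
For $0<\epsilon\leq1$, let $\theta^\epsilon(X)=\epsilon^\ell\theta(\epsilon X)$. This is an eigendistribution on $\omega$, and
$$(D^{1/2}\theta^\epsilon)(X)=(D^{1/2}\theta)(\epsilon X),\qquad F_{\theta^\epsilon,\Fh}(X)=F_{\theta,\Fh}(\epsilon X).$$
Fix $f$, and put $f_\epsilon(Y)=f(Y/\epsilon)$. Then
\begin{equation}\label{dilate}
\langle E(\theta),f_\epsilon\rangle=\epsilon^\nu\langle E(\theta^\epsilon),f\rangle .
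\end{equation}
Indeed, for the restriction this is a change of variables in $\Fk$, and for $J$ it follows from \eqref{JLie} and the homogeneity of $\kappa_\Fh$.

We claim that $\langle E(\theta^\epsilon),f\rangle$ is $O(1)$ as $\epsilon\to0$, and is $O(\epsilon)$ if $\theta$ is small. For $J(\theta^\epsilon,f)$ this is clear from \eqref{JLie}, because $F_{\theta,\Fh}(\epsilon X)=F_{\theta,\Fh}(0)+O(\epsilon)$ in the $C^\infty$ topology. For the restriction we use Lemma \ref{estimate}. Each $\Box^j\theta$ is an eigendistribution, so $D^{1/2}\Box^j\theta$ is bounded, and
$$|\Box^j\theta^\epsilon|=\epsilon^{2j}|(\Box^j\theta)^\epsilon|\leq C_j\,\epsilon^{2j}D^{-1/2}.$$
If $\theta$ is small, \eqref{numerator} also gives $|\theta^\epsilon|\leq C\epsilon D^{-1/2}$. As $D^{-1/2}$ is locally integrable, the claim follows.

Write $E(\theta)$ as a finite sum $\sum_{n\geq0}E_n$, where $E_n$ is a combination of derivatives of $\delta_0$ of order exactly $n$. By \eqref{dilate}, the sum $\sum_n\epsilon^{-n}\langle E_n,f\rangle$ is $O(\epsilon^\nu)$, and is $O(\epsilon^{\nu+1})$ if $\theta$ is small. Now apply Lemma \ref{count}(3).
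\end{proof}

\subsection{The split case}
Suppose that $\Fg$ is split. We now let $G$ be the group of real points of the adjoint group of $\Fg$. Its maximal compact subgroup $K$ preserves all our data and fixes $\delta_0$. So averaging $\theta$ over $K/K^\circ$ does not change $E(\theta)$, and we may assume that $\theta$ is $G$-invariant.

\begin{lem}\label{nonsplit}
If $\theta$ is $G$-invariant and $\Fh\in\CC$ is not split, then $F_{\theta,\Fh}(0)=0$.
\end{lem}

\begin{proof}
It suffices to find an element of $G$ that acts on $\Fh$ as the reflection in an imaginary root. Such a reflection preserves $\Ft+\Fa^+$ and $D^{1/2}\theta$, and changes $\sgn(q)$. So $F_{\theta,\Fh}$ is odd under it, by \eqref{numerator}.

The Levi subgroup $M=Z_G(\Fa)$ is split and $H$ is not, so $M\neq H$ and imaginary roots exist. If one of them is compact, its reflection comes from $K^\circ$. Otherwise no sum of two imaginary roots is a root, since it would be compact. The adjoint group of $M$ is then a product of copies of $\mathrm{PGL}_2(\BR)$, in which all root reflections are realized. As $G$ is split and adjoint, the center of $M$ is a split torus. By Hilbert's Theorem 90, $M$ maps onto the real points of its adjoint group.
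\end{proof}

Let $\Fh\in\CC$ be split, so that $T$ is finite. Let $\pi_0$ be obtained by normalized induction from the trivial character of a Borel subgroup containing $H$. By the induced character formula (see \cite[\S3.4]{B15}), $D^{1/2}\theta_{\pi_0}$ equals $|W(G,H)|$ on $H_{reg}$ and vanishes on the nonsplit Cartan subgroups. By \eqref{J}, Lemma \ref{count}(1) and Frobenius reciprocity,
$$J_s(\theta_{\pi_0},\bar\theta_\tau)=\frac{\vol(K)}{|T|}\sum_{t\in T}\bar\theta_\tau(t)=\vol(K)\,m(\pi_0,\tau).$$
By Lemma \ref{fourier}, the invariant distribution $E(\theta_{\pi_0})$ kills all irreducible characters of $K$, so it is zero.

Let $\theta_0$ be the descent of $\theta_{\pi_0}$ at $x=1$. Then $E(\theta_0)$ is a multiple of $\delta_0$ by Lemma \ref{scaling}, and it is zero by Proposition \ref{descent}(2). Moreover $F_{\theta_0,\Fh}(0)=|W(G,H)|\neq0$. All split Cartan subalgebras are conjugate, so by Lemma \ref{nonsplit} there is a constant $a$ such that $\theta-a\theta_0$ is small. Lemma \ref{scaling} now gives
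$$E(\theta)=E(\theta-a\theta_0)=0 .$$
Theorem \ref{Lie} is proved.\qed

\section{The proof of the multiplicity formula}

We return to an arbitrary $G$. Let $\theta$ be an eigendistribution on $G$. By Proposition \ref{descent} and Theorem \ref{Lie}, $E(\theta)$ vanishes near every point of $K$. Hence
$$\langle\theta|_K,f\rangle=\lim_{s\to0^+}J_s(\theta,f)$$
for every smooth class function $f$, and the integrals on the right converge absolutely. For $\theta=\theta_\pi$, Proposition \ref{rewrite} shows that $m_{geom,s}(\theta_\pi,f)$ converges absolutely and tends to $\vol(K)^{-1}\langle\theta_\pi|_K,f\rangle$. For $f=\bar\theta_\tau$ this limit is $m(\pi,\tau)$, by Lemma \ref{fourier}. This proves Theorem \ref{main}.

Finally, $\Theta_{K,\pi}$ and $\vol(K)^{-1}\theta_\pi|_K$ are invariant distributions with the same value $m(\pi,\tau)$ on each $\bar\theta_\tau$. They are therefore equal, which proves Corollary \ref{maincor}.\qed

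\end{document}
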